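# Sequential Pricing with Deadlines via a Single Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers one item to buyers in turn until someone accepts or a random deadline passes. For independent valuations, Penumatsa and Udwani (2026) give a randomized algorithm that earns a $\tfrac12(1-\varepsilon)$ fraction of a mixed-integer upper bound. We give a short proof of a stronger statement: a deterministic polynomial-time algorithm earns at least half of the same bound. The algorithm computes one threshold and one maximum-weight bipartite matching, and its analysis is the classical prophet inequality calculation. We also give a short proof of their logarithmic guarantee for correlated valuations.

## 1. Introduction

A seller who approaches buyers one at a time rarely knows how many attempts she will get. A home may have to go on the open market, or a user may close an app before an advertisement is found. She would like to ask for high prices first, but each rejection brings the deadline closer. The choice of buyers, their prices and their order must therefore be made together.

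Penumatsa and Udwani (2026), hereafter PU, study this problem under several assumptions on the buyers and the deadline. Their central result (PU, Theorem 4) is a $\tfrac12(1-\varepsilon)$-approximation for independent buyers and an arbitrary deadline distribution. It is obtained by approximately solving a mixed-integer linear program (MILP) and randomly thinning the solution. We show that both steps can be dropped.

#### Informal Model

In each period the seller names a price to a new buyer, who accepts if the price is at most his value. The first acceptance ends the process. The number of periods is random. The seller knows all the distributions and maximizes expected revenue.

### 1.1 Main Contributions

**1.1.1 Approximation guarantees.** For independent valuations, Theorem 1 gives a deterministic plan that earns at least half of the MILP value. It implies both of PU's guarantees for this setting (their Theorems 3 and 4), and the constant is best possible against this benchmark. For $M$ correlated buyers, Theorem 2 recovers the guarantee in their Theorem 7 with an explicit constant. We do not revisit their hardness result or their results for special deadline distributions.

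**Table 1. Independent valuations and an arbitrary random deadline.**

| Source | Guarantee | Ingredients |
|---|---|---|
| PU, Theorem 3 | $\tfrac14$, deterministic | Pruning, submodular order, local search |
| PU, Theorem 4 | $\tfrac12(1-\varepsilon)$, randomized | Breakpoint structure and guessing, approximation scheme for budgeted matroid intersection, attenuation |
| Theorem 1 below | $\tfrac12$, deterministic | One threshold, one bipartite matching |

**1.1.2 Technical ideas.** Charge every sale a fee $\tau$, and let $W(\tau)$ be the largest total expected surplus, net of the fee, in an assignment of buyers to periods. Since offers are valued separately, this is a matching problem. The MILP value is at most $\tau+W(\tau)$, and executing the matching earns at least $\min\{\tau,W(\tau)\}$. Choosing $\tau=W(\tau)$ gives the theorem.

PU also subtract a threshold from the value of each offer. They tune it to the MILP optimum and keep the constraint that sale probabilities sum to at most one, which leaves an NP-hard subproblem. Our threshold replaces that constraint. It also limits how much early offers can hurt later ones, which is the job of attenuation in their proof.

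## 2. Related Work

**Matching with Unknown Patience.** Brubach, Grammel, Ma and Srinivasan (2019) give a randomized $\tfrac12$-approximation when each buyer has a single possible price. They round a linear program that tracks the probability of reaching each period. In contrast, we choose prices as well, use no rounding, and compare with the MILP of PU.

**Prophet Inequalities.** The analysis of a threshold is not ours. It goes back to Samuel-Cahn (1984), and the split of the reward into a fee and a surplus is also central in Kleinberg and Weinberg (2012). PU use the other standard route to the constant $\tfrac12$, the attenuation rule of Alaei (2014). Our observation is that the threshold argument, applied to deadline-discounted prices, also selects the buyers, the prices and the order.

**Ratio Optimization over Matchings.** In the notation of Section 4, our threshold is the maximum of $\sum_{e\in S}p_ec_e/(1+\sum_{e\in S}p_e)$ over matchings $S$. Maximizing such ratios by a parametric search is classical (Dinkelbach 1967, Megiddo 1979). The same form appears in assortment optimization under the multinomial logit model (Abeliuk et al. 2016, Sumida et al. 2021). The closest use we know is by Jiang, Gao and Cai (2026), who compare the optimal welfare of a cascade auction with a ratio of this form over matchings and lose a factor of two. In their model, sorting the selected ads by value is optimal. Under a random deadline no fixed sorting rule is optimal, and our matching determines the order.

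## 3. Model and Preliminaries

We follow the model and terminology of PU.

#### Value and horizon models

There is a set $I$ of $M$ agents. Agent $i$ has a value $V_i\ge0$ and a finite list $R_i$ of nonnegative candidate prices. He accepts price $r$ with probability $p_i(r):=\Pr[V_i\ge r]$. When $V_i$ has finite support, nothing is lost by letting $R_i$ consist of its positive support points.

The horizon $N\le T$ is independent of the values. Its survival probabilities $q_t:=\Pr[N\ge t]$ satisfy $q_1\ge\dots\ge q_T$. Prices and the probabilities $p_i(r)$ and $q_t$ are rational and listed in the input.

#### Mathematical Formulation

A *call* is a pair $(i,r)$ with $r\in R_i$. A *plan* $\pi=((i_1,r_1),\dots,(i_k,r_k))$ is a sequence of $k\le T$ calls to distinct agents. The seller earns the price of the first accepted call if its position is at most $N$, and earns nothing otherwise. Write $\mathrm{Rev}(\pi)$ for the expected revenue and $OPT$ for its maximum. Adaptivity does not help, because a seller who is still making calls has seen only rejections.

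For independent values,

$$
\mathrm{Rev}(\pi)=\sum_{j=1}^k q_j\,r_j\,a_j\,p_{i_j}(r_j),\qquad a_j:=\prod_{l<j}\bigl(1-p_{i_l}(r_l)\bigr). \tag{1}
$$

Here $a_j$ is the probability that the first $j-1$ calls would all be rejected. The sum below telescopes:

$$
\sum_{j=1}^k a_j\,p_{i_j}(r_j)=1-a_{k+1}. \tag{2}
$$

#### Standard tools

We use the facts that linear programs and maximum-weight bipartite matchings can be solved in deterministic polynomial time. We also use Egerváry's theorem (Schrijver 2003, Chapter 17):

> In a bipartite multigraph with edge weights $w_e$, the maximum weight of a matching equals the minimum of $\sum_v z_v$ over all $z\ge0$ such that $z_u+z_v\ge w_e$ for every edge $e=uv$.

Edges of negative weight affect neither side of this equality.

## 4. Independent Valuations and Unknown Horizons

A *time-indexed call* is a triple $e=(i,r,t)$ with $r\in R_i$ and $t\in[T]$. Its acceptance probability and discounted price are

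$$
p_e:=p_i(r),\qquad c_e:=q_t\,r.
$$

View $e$ as an edge between agent $i$ and time $t$. A *matching* is then a set of such calls in which no agent and no time appears twice. The benchmark of PU, with their binary variables written as a set $S$, is

$$
OPT_{\mathrm{MILP}}:=\max\Bigl\{\sum_{e\in S}c_ey_e:\ S\text{ a matching},\ \ 0\le y_e\le p_e,\ \ \sum_{e\in S}y_e\le1\Bigr\}.
$$

For a threshold $\tau$, define

$$
W(\tau):=\max_{S\text{ a matching}}\ \sum_{e\in S}p_e(c_e-\tau).
$$

The empty matching is allowed. Let $S_\tau$ be a maximizer from which all calls with $c_e\le\tau$ have been deleted; deleting them cannot lower the weight. Let $\pi_\tau$ be the plan that makes the calls of $S_\tau$ in increasing order of time, with no idle periods.

The analysis has three stages. Proofs appear in Appendix A.

### 4.1 The Upper Bound

There is at most one sale, so the fee contributes at most $\tau$ to the benchmark. The rest is the surplus of a matching.

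**Lemma 1 (Threshold upper bound).** *For every $\tau\ge0$,*

$$
OPT\le OPT_{\mathrm{MILP}}\le\tau+W(\tau).
$$

### 4.2 Executing the Matching

If some call is likely to be accepted, the plan collects most of the fee. Otherwise each call is unlikely to be blocked by an earlier one, and the plan collects most of the surplus.

**Lemma 2 (Revenue of the matching).** *For every $\tau\ge0$,*

$$
\mathrm{Rev}(\pi_\tau)\ge\min\{\tau,W(\tau)\}.
$$

### 4.3 Choosing the Threshold

It remains to make the two terms equal.

**Lemma 3 (Balanced threshold).** *There is a unique $\tau^\star\ge0$ with $W(\tau^\star)=\tau^\star$. It is the optimal value of the linear program*

$$
\min_{\tau,\ u\ge0,\ v\ge0}\Bigl\{\tau:\ \ \sum_{i}u_i+\sum_t v_t\le\tau,\quad u_i+v_t\ge p_e(c_e-\tau)\ \text{ for all }e=(i,r,t)\Bigr\}. \tag{3}
$$

**Algorithm 1 (Threshold-and-Match).**

1. Solve (3) to obtain $\tau^\star$.
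2. Compute the maximum-weight matching $S_{\tau^\star}$.
3. Return $\pi_{\tau^\star}$.

**Theorem 1 (Deterministic $\tfrac12$-approximation).** *For independent valuations and any horizon distribution, Algorithm 1 runs in deterministic polynomial time, and*

$$
\mathrm{Rev}(\pi_{\tau^\star})\ \ge\ \tfrac12\,OPT_{\mathrm{MILP}}\ \ge\ \tfrac12\,OPT.
$$

**Remark 1 (Bisection suffices).** The factor $\tfrac12(1-\varepsilon)$ of PU needs neither (3) nor Egerváry's theorem. Let $B:=\max_e p_ec_e$. For $\tau\ge 0$ we have $B-\tau\le W(\tau)\le MB$, so $B/2\le\tau^\star\le MB$. One matching computation decides whether $W(\tau)\ge\tau$, that is, whether $\tau\le\tau^\star$. Hence $\lceil\log_2(2M/\varepsilon)\rceil$ bisection steps on $[0,MB]$ find $\tau\in[(1-\varepsilon)\tau^\star,\tau^\star]$. Lemmas 2 and 1 then give $\mathrm{Rev}(\pi_\tau)\ge\tau\ge\tfrac12(1-\varepsilon)OPT_{\mathrm{MILP}}$.

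**Remark 2 (Tightness).** PU show that $OPT_{\mathrm{MILP}}/OPT$ can approach $2$. Example 1 in Appendix A is a version of their construction. Thus no algorithm improves on Theorem 1 against this benchmark.

## 5. Correlated Valuations and Unknown Horizons

Lemma 2 uses independence, so correlated values need a different argument. We keep the algorithm of PU: approximately solve the problem for each deterministic horizon, and return the plan that does best under the random horizon. Their analysis groups periods into buckets and separates heavy buckets from light ones. We replace it by one telescoping sum, the familiar estimate for equal-revenue distributions.

Let $\mathrm{Rev}_h(\pi)$ be the expected revenue under the deterministic horizon $h$, and let $OPT_h$ be its maximum. Put $H:=\min\{M,T\}$.

**Theorem 2 (Best deterministic horizon).** *Let the values be arbitrarily correlated. Suppose that for each $h\in[H]$, a possibly random plan $\pi^{(h)}$ satisfies $\mathbb E[\mathrm{Rev}_h(\pi^{(h)})]\ge\alpha\,OPT_h$. Then*

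$$
\mathbb E\Bigl[\max_{h\in[H]}\mathrm{Rev}(\pi^{(h)})\Bigr]\ \ge\ \frac{\alpha}{1+\ln M}\,OPT.
$$

*Given an oracle for the expected revenue of any sequence of calls, such plans with $\alpha=1-1/e$ can be found in randomized polynomial time.*

The proof appears in Appendix B. PU give an example on which their algorithm does lose a logarithmic factor, and we do not repeat it.

## 6. Final Remarks and Open Questions

For independent buyers, the single number $\tau^\star$ bounds the benchmark from above, bounds the revenue from below, and determines the plan. A guarantee above $\tfrac12$ against $OPT$ would need a benchmark tighter than the MILP. PU ask whether a constant factor is possible for correlated buyers under an arbitrary horizon, and our arguments leave that question open.

## Appendix A – Section 4

### Formal Proofs

**Proof of Lemma 1.** Given a plan, the calls $e_j=(i_j,r_j,j)$ form a matching. Set $y_{e_j}:=a_jp_{e_j}\le p_{e_j}$. This solution is feasible by (2), and its value is the revenue of the plan by (1). Hence $OPT\le OPT_{\mathrm{MILP}}$.

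Now take any feasible $(S,y)$. Since a subset of a matching is a matching,

$$
\sum_{e\in S}c_ey_e=\tau\sum_{e\in S}y_e+\sum_{e\in S}y_e(c_e-\tau)\ \le\ \tau+\sum_{e\in S:\,c_e>\tau}p_e(c_e-\tau)\ \le\ \tau+W(\tau).\qquad\square
$$

**Proof of Lemma 2.** List $S_\tau$ as $e_1,\dots,e_k$ in increasing order of time. The times are distinct positive integers, so the time of $e_j$ is at least $j$. Its price $r_j$ therefore satisfies $q_jr_j\ge c_{e_j}$.

Let $F:=a_{k+1}\in[0,1]$ be the probability that all $k$ calls would be rejected. We have $a_j\ge F$ and $c_{e_j}>\tau$ for every $j$. By (1) and (2),

$$
\mathrm{Rev}(\pi_\tau)\ \ge\ \sum_j a_jp_{e_j}c_{e_j}
=\tau\sum_j a_jp_{e_j}+\sum_j a_jp_{e_j}(c_{e_j}-\tau)
\ \ge\ (1-F)\,\tau+F\,W(\tau).
$$

The right side is a convex combination of $\tau$ and $W(\tau)$. $\square$

**Proof of Lemma 3.** The function $W$ is the maximum of finitely many nonincreasing affine functions, one of which is zero. So $W(\tau)-\tau$ is continuous, strictly decreasing, nonnegative at $0$, and negative for large $\tau$. It has a unique zero $\tau^\star\ge0$, and $W(\tau)\le\tau$ exactly when $\tau\ge\tau^\star$. By Egerváry's theorem, $W(\tau)\le\tau$ exactly when some $u,v\ge0$ satisfy the constraints of (3). Thus (3) has value $\tau^\star$. $\square$

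**Proof of Theorem 1.** The algorithm solves one linear program and one matching problem, both of polynomial size. Lemmas 1–3 give

$$
OPT\le OPT_{\mathrm{MILP}}\le 2\tau^\star\le2\,\mathrm{Rev}(\pi_{\tau^\star}).\qquad\square
$$

### Examples

**Example 1 (Gap of two, after PU).** Fix an integer $n\ge2$. One *safe* agent has value $1$. Each of $n^2$ independent *risky* agents has value $n^2$ with probability $n^{-3}$, and value $0$ otherwise. Let $q_1=1$ and $q_t=1/n$ for $2\le t\le n^2+1$.

In the MILP, put the safe agent first with $y=1-1/n$, and give each risky agent $y=n^{-3}$ at a later time. This shows $OPT_{\mathrm{MILP}}\ge2-1/n$.

A plan that starts with the safe agent earns $1$. Any other plan earns at most $1/n$ from its first call, at most $1/n$ from the safe agent, and at most $1/n^2$ from each later risky agent. Hence $OPT\le1+2/n$, and the ratio $OPT_{\mathrm{MILP}}/OPT$ tends to $2$.

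## Appendix B – Section 5

### Formal Proofs

**Proof of Theorem 2.** Let $A:=\max_{h\in[H]}q_h\,OPT_h$. Every plan satisfies $\mathrm{Rev}(\pi)\ge q_h\mathrm{Rev}_h(\pi)$, so $\mathbb E[\max_h\mathrm{Rev}(\pi^{(h)})]\ge\alpha A$. It remains to show $OPT\le(1+\ln M)A$.

The sequence $OPT_h$ is nondecreasing, with $OPT_0=0$. A call $(i,r)$ contributes at most $r\,p_i(r)\le OPT_1$, so $OPT_H\le M\cdot OPT_1$. We may assume $OPT_1>0$, since otherwise $OPT=0$. Plans have at most $H$ calls. Using $q_h\le A/OPT_h$ and then $1-x\le\ln(1/x)$,

$$
\begin{aligned}
OPT\le\mathbb E\bigl[OPT_{\min\{N,H\}}\bigr]
&=\sum_{h=1}^H q_h\,(OPT_h-OPT_{h-1})\\
&\le A\sum_{h=1}^H\Bigl(1-\frac{OPT_{h-1}}{OPT_h}\Bigr)
\le A\Bigl(1+\ln\frac{OPT_H}{OPT_1}\Bigr)\le A(1+\ln M).
\end{aligned}
$$

For the last assertion we include the known-horizon reduction of PU. Under horizon $h$, a set $S$ of at most $h$ calls earns at most

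$$
f(S):=\mathbb E\Bigl[\max_{(i,r)\in S}r\,\mathbf 1\{V_i\ge r\}\Bigr],\qquad f(\emptyset):=0,
$$

with equality when the calls are made in decreasing order of price. A maximum of nonnegative weights is a monotone submodular set function, and so is its expectation $f$. The sets with at most $h$ calls and at most one call per agent form a truncated partition matroid.

Calinescu et al. (2011) give a randomized polynomial-time algorithm that, with value-oracle access to a nonnegative monotone submodular function, finds an independent set of a matroid whose expected value is at least $1-1/e$ times the maximum. Applying it to $f$ and sorting the output by decreasing price yields $\pi^{(h)}$. $\square$
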